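\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\less}{\lambda_{\rm ess}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal relaxation for boundary-driven diffusions]{Optimal relaxation rates for boundary-driven nonlinear drift-diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

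\begin{abstract}
We find the optimal decay of the relative entrophy of Bodineau, Lebowitz, Mouhot and Villani for the boundary-driven porous medium equation $\partial_tf=\Delta f^m$. Let $\lambda_1$ be the bottom of the spectrum of the linearized equation. Up to a constant depending only on $m$, the entrophy is reduced in time $t$ by the factor $e^{-2\lambda_1t}$ if $1\le m<2$, by $(1+\lambda_1t)e^{-2\lambda_1t}$ if $m=2$, and by $e^{-4\lambda_1t/m}$ if $m>2$. The domain is any bounded open set, and the boundary datum may vanish on part of the boundary. The three bounds are sharp in every dimension $d\ge2$. For smooth problems with an arbitrary drift and a general nonlinearity, we also construct an equivalent Lyapunov functional whose entropy production inequality has the optimal constant $2\lambda_1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The setting}

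Let $\Om\subset\R^d$ be open and bounded. Following Bodineau, Lebowitz, Mouhot and Villani \cite{BLMV}, we study
\begin{equation}\label{eq:dd}
\partial_tf=\cL\sigma(f),\qquad f_{|\partial\Om}=f_b,\qquad
\cL u:=\nu^{-1}\dv\big(A\nabla(\nu u)+E\nu u\big).
\end{equation}
We write $\dd\nu=\nu\dd x$, denote the stationary state by $f_\infty$, and set $u_\infty=\sigma(f_\infty)$. The formal adjoint of $\cL$ in $L^2(\nu)$ is $\cL^*v=\dv(A\nabla v)-E\cdot\nabla v$. Two settings will be used.

\smallskip
\emph{The smooth setting.} The set $\Om$ is smooth and connected. The symmetric positive definite matrix $A$, the field $E$, and the functions $\nu>0$ and $f_b>0$ are smooth up to the boundary. The nonlinearity $\sigma$ is a homeomorphism of $[0,\infty)$, smooth with $\sigma'>0$ on $(0,\infty)$. Since $\cL^*1=0$, the operators $\cL^*$ and $\cL$ obey the maximum principle, so $f_\infty$ exists and is smooth and positive on $\overline\Om$. A solution is \emph{classical} if it is positive and continuous on $[0,\infty)\times\overline\Om$ and smooth for $t>0$. Positive Lipschitz data matching $f_b$ give classical solutions \cite{LSU}.

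\smallskip
\emph{The porous medium setting.} Here
\begin{equation}\label{eq:pme}
\partial_tf=\Delta f^m,\qquad m\ge1,
\end{equation}
and no regularity is asked of $\Om$. We encode the boundary datum by the stationary state. A \emph{configuration} is a pair $(\Om,f_\infty)$ such that $f_\infty:\Om\to(0,\infty)$ is bounded and $u_\infty=f_\infty^m$ is harmonic. We allow $\inf f_\infty=0$. Let $\cG=(-\Delta)^{-1}:L^2(\Om)\to H^1_0(\Om)$. A \emph{solution} is a bounded function $f\ge0$ such that
\begin{equation}\label{eq:dual}
\cG(f_t-f_0)=-\int_0^t(f_s^m-f_\infty^m)\dd s\qquad\text{for all }t\ge0.
\end{equation}
This includes all bounded weak solutions with $f^m-f_\infty^m\in L^2_{\rm loc}([0,\infty);H^1_0)$. Each bounded $f_0\ge0$ gives exactly one solution (Section~\ref{sec:reduction}).

\subsection{The main results}

We first enlarge the family of Lyapunov functionals of \cite[Theorem 1.4]{BLMV}. Let $\Psi:\R\to\R$ be convex, $C^1$ and piecewise $C^2$, with $\Psi(0)=\Psi'(0)=0$. Given two weights $\phi,\psi>0$, put
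\begin{equation}\label{eq:F}
F(f):=\int_\Om\psi\left(\int_{f_\infty}^{f}\Psi'\Big(\frac{\sigma(s)-u_\infty}{\phi}\Big)\dd s\right)\dd\nu .
\end{equation}

\begin{theorem}\label{th:identity}
In the smooth setting, let $\phi,\psi\in C^\infty(\overline\Om)$ be positive in $\Om$. Assume that on $\partial\Om$ either both are positive, or both vanish with nonzero normal derivative. Then classical solutions satisfy, with $z=(\sigma(f)-u_\infty)/\phi$,
\begin{multline*}
\dt F(f_t)=-\int_\Om\phi\psi\,\Psi''(z)\langle A\nabla z,\nabla z\rangle\dd\nu\\
+\int_\Om\Big[\Psi(z)\,\phi\,\cL^*\psi+\big(z\Psi'(z)-\Psi(z)\big)\psi\,\cL\phi\Big]\dd\nu .
\end{multline*}
In particular $F$ is a Lyapunov functional whenever $\cL\phi\le0$ and $\cL^*\psi\le0$.
\end{theorem}

The $\Phi$-entropies of \cite{BLMV} correspond to $(\phi,\psi)=(u_\infty,1)$, and the $\Psi$-entrophies to $(\phi,\psi)=(1,1)$. For the latter, the reversibility of $\nu$ may thus be replaced by $\cL1\le0$. We denote by $N$ the entrophy with $\Psi(z)=z^2/2$. For \eqref{eq:pme} it reads
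\[
N(f)=\int_\Om\left(\frac{f^{m+1}-f_\infty^{m+1}}{m+1}-(f-f_\infty)f_\infty^m\right)\dd x .
\]
To a configuration we associate its decay profile and the bottom of its linearized spectrum:
\[
\Gamma(t):=\sup_{f_0\ne f_\infty}\frac{N(f_t)}{N(f_0)},\qquad
\lambda_1:=\inf_{0\neq g\in C_c^\infty(\Om)}\frac{m\int|\nabla g|^2\dd x}{\int f_\infty^{1-m}g^2\dd x}.
\]
Finally we define
\[
r_m(\theta):=\begin{cases}
e^{-2\theta}&\text{if }1\le m<2,\\
(1+\theta)e^{-2\theta}&\text{if }m=2,\\
e^{-4\theta/m}&\text{if }m>2.
\end{cases}
\]
The next two theorems form the main result of the paper.

\begin{theorem}\label{th:main}
For each $m\ge1$ there is a constant $C_m$, depending only on $m$, such that every configuration, in every dimension, satisfies
\[
e^{-2\lambda_1t}\le\Gamma(t)\le C_m\,r_m(\lambda_1t)\qquad\text{for all }t\ge0 .
\]
\end{theorem}

For $m<2$ this determines $\Gamma$ in every configuration, up to the constant $C_m$. For $m\ge2$ the loss with respect to the linearized rate cannot be reduced.

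\begin{theorem}\label{th:sharp}
Let $m\ge2$. There is $c_m>0$ with the following properties.
\begin{enumerate}
\item[(i)] For every $d\ge2$ and $\theta\ge0$, some configuration in $\R^d$ with $\inf f_\infty>0$ satisfies $\Gamma(\theta/\lambda_1)\ge c_m\,r_m(\theta)$.
\item[(ii)] There is a configuration on a planar sector with $\lambda_1>0$ and $\Gamma(t)\ge c_me^{-2\pi\lambda_1t/m}$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 1.6 of \cite{BLMV} gives $\Gamma(t)\le e^{-\lambda t}$ when $\inf f_\infty>0$. If $\lambda_D$ is the first Dirichlet eigenvalue of $\Om$, the constant produced there satisfies
\[
\lambda\le\frac{m+1}{m}\,(\inf f_\infty)^{m-1}\lambda_D\le\frac{m+1}{m^2}\,\lambda_1 .
\]
For every $m>1$ this is smaller than our exponent $\min(2,4/m)\lambda_1$, which comes at the price of the prefactor $C_m$. We have not optimized $C_m$. Theorem~\ref{th:main} also shows that the exact condition for exponential decay of $\Gamma$ is $\lambda_1>0$.
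\end{remark}

The configuration in (i) depends on $\theta$. Part (ii) shows that for $m>\pi$ linearization can give the wrong exponent even in a fixed configuration as $t\to\infty$. This is due to essential spectrum. Let $\less\in[\lambda_1,\infty]$ be the infimum of $\liminf m\int|\nabla g_n|^2$ over the sequences $g_n\in C_c^\infty(\Om)$ that have norm one and tend weakly to zero in $L^2(f_\infty^{1-m}\dd x)$.

\begin{theorem}\label{th:ess}
If $m\lambda_1<2\less$, then $\Gamma(t)\le Ce^{-2\lambda_1t}$, where $C$ depends on $m$ and on the configuration. The hypothesis holds for all $m\ge1$ if $\inf f_\infty>0$, or if $\Om$ is of class $C^2$.
\end{theorem}

Our last result allows any drift and any nonlinearity, including fast diffusion. In the smooth setting put $w=1/\sigma'(f_\infty)$. By the Krein--Rutman theorem there are $\lambda_1>0$ and $\phi,\psi>0$ with
\begin{equation}\label{eq:eigen}
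-\cL\phi=\lambda_1w\phi,\qquad-\cL^*\psi=\lambda_1w\psi,\qquad\phi=\psi=0\ \text{ on }\partial\Om .
\end{equation}
For \eqref{eq:pme} this is the same $\lambda_1$ as above.

\begin{theorem}\label{th:drift}
In the smooth setting, let $1<\bar M<\infty$ and take the weights \eqref{eq:eigen}. There are $\Psi$ and $C$ such that $C^{-1}N\le F\le CN$ and
\[
\dt F(f_t)\le-2\lambda_1F(f_t)
\]
for all classical solutions with $\sigma(f_0)\le\bar Mu_\infty$. If $\sigma$ is convex, one may take $\bar M=\infty$. No functional comparable to $N$ satisfies this inequality with a constant larger than $2\lambda_1$.
\end{theorem}

\subsection{Heuristic for the threshold $m=2$}

Consider the model equation
\[
\partial_\tau q=\partial_y^2q^m-\partial_yq^m,\qquad y>0,\qquad q(\tau,0)=1,
\]
which is reversible for the measure $e^{-y}\dd y$. Its linearization at $q=1$ has $\lambda_1=m/4$, so the entrophy of small perturbations decays like $e^{-m\tau/2}$. A vacuum region, however, is filled by a front, whose speed is $1$ by the Rankine--Hugoniot relation. The remaining vacuum has measure about $e^{-\tau}=e^{-4\lambda_1\tau/m}$. The front is the slower mechanism when $m>2$, and the two resonate when $m=2$. The core of the paper, Proposition~\ref{prop:vacuum}, says that no configuration fills its vacuum more slowly than this model.

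\subsection{Some references on relaxation rates}

The closest earlier work is \cite{BLMV}. Its method was adapted to mixed boundary conditions and finite volume schemes in \cite{FH,CH}, and exponential stability for a doubly nonlinear problem is proved in \cite{EG}. These papers do not aim at the optimal exponent. Sharp rates given by linearization were obtained in \cite{GM} for the porous medium equation with Neumann conditions, and in \cite{BF} for fast diffusion with zero Dirichlet data. Theorem~\ref{th:ess} is of that type. For confined equations on $\R^d$, the entropies to which the Bakry--\'Emery method applies are characterized in \cite{ACM}. We know of no earlier counterpart of the profile $r_m$.

Several of our tools are classical. Theorem~\ref{th:identity} combines the functionals of \cite{BLMV} with the two weights of the general relative entropy principle \cite{MMP}. The use of potentials and of the formulation \eqref{eq:dual} comes from \cite{Br,Pi,BV}, and the time monotonicity \eqref{eq:BC} is due to B\'enilan and Crandall \cite{BC}. Lemma~\ref{lem:static} uses critical exponential weights of Agmon type, in the spirit of \cite{LW}. The factor $4$ in $r_m$ was suggested by Ledrappier's inequality between entropy and the bottom of the spectrum \cite{Le}. Theorem~\ref{th:sharp}(i) relies on the homogenization of perforated domains \cite{DM}. Modifying a functional to reach the spectral rate is a familiar idea in hypocoercivity, see \cite{AE}.

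\subsection{Plan of the paper}

Section~\ref{sec:identity} contains the computation behind Theorem~\ref{th:identity}. Theorem~\ref{th:main} is proved in Section~\ref{sec:main} and its optimality in Section~\ref{sec:sharp}. Sections~\ref{sec:ess} and~\ref{sec:drift} treat Theorems~\ref{th:ess} and~\ref{th:drift}.

\section{Proof of Theorem~\ref{th:identity}}\label{sec:identity}

Under either assumption on the weights, $z$ is smooth on $\overline\Om$ for $t>0$. Since $\partial_tf=\cL(\phi z)$, we have $\dt F=\int\psi\,\Psi'(z)\cL(\phi z)\dd\nu$. The chain rule gives
\[
\Psi'(z)\cL(\phi z)=\cL\big(\phi\Psi(z)\big)+\big(z\Psi'(z)-\Psi(z)\big)\cL\phi-\phi\,\Psi''(z)\langle A\nabla z,\nabla z\rangle .
\]
Multiply by $\psi$ and integrate the first term by parts twice. There are no boundary terms: in the first case $\phi\Psi(z)$ and its gradient vanish on $\partial\Om$, and in the second case $\phi\Psi(z)$ and $\psi$ do. This proves the identity. The last assertion follows from $\Psi\ge0$ and $z\Psi'-\Psi\ge0$. \qed

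\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

\subsection{Reduction to classical solutions}\label{sec:reduction}

We state the stability of \eqref{eq:dual} in a form that will also serve in Section~\ref{sec:sharp}.

\begin{lemma}\label{lem:stab}
Let $\cO$ be open and bounded. Let $\cG_n,\cG$ be compact nonnegative self-adjoint operators on $L^2(\cO)$, with $\cG$ injective and $\cG_n\to\cG$ in norm. Let $f^n$ solve \eqref{eq:dual} with data $(\cG_n,f^n_\infty,f^n_0)$. Assume that $f^n$ and $f^n_\infty$ are uniformly bounded, and that $f^n_\infty\to f_\infty$ and $f^n_0\to f_0$ in $L^2$. Then \eqref{eq:dual} with data $(\cG,f_\infty,f_0)$ has a unique solution $f$, and $f^n_t\rightharpoonup f_t$ in $L^2$ for every $t$.
\end{lemma}

\begin{proof}
Suppose that $\cG\delta_t=-\int_0^tg_s\dd s$ with $\delta$ and $g$ bounded. The increment of $\langle\cG\delta,\delta\rangle$ between $t$ and $t+h$ is $-\langle\int_t^{t+h}g_s\dd s,\delta_{t+h}+\delta_t\rangle$. Dividing by $h$, integrating in time and letting $h\to0$, we get
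\begin{equation}\label{eq:energy}
\langle\cG\delta_t,\delta_t\rangle=-2\int_0^t\langle g_s,\delta_s\rangle\dd s .
\end{equation}
Apply this to the difference of two solutions. Since $(a^m-b^m)(a-b)\ge|a-b|^{m+1}$ for $a,b\ge0$, they agree for almost every $t$, hence for every $t$ by injectivity.

Along a subsequence, $g^n=(f^n)^m-(f^n_\infty)^m$ has a weak-$*$ limit $g$. By injectivity $f^n_t$ then has a weak limit $f_t$ for every $t$, and $\cG(f_t-f_0)=-\int_0^tg_s\dd s$. Write \eqref{eq:energy} for $f^n-f^n_0$ and for $f-f_0$. The left sides converge by compactness, so $\int_0^t\langle g^n,f^n-f\rangle\to0$. It follows that $\int_0^t\langle(f^n)^m-f^m,f^n-f\rangle\to0$. Thus $f^n\to f$ in $L^{m+1}((0,t)\times\cO)$, and $g=f^m-f_\infty^m$. By uniqueness the whole sequence converges.
\end{proof}

The Green operators of open subsets of $\cO$ map the unit ball of $L^2$ into a fixed compact set. As they are self-adjoint, their strong convergence implies norm convergence. The same is true if a nonnegative potential is added to $-\Delta$.

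Now exhaust $\Om$ by smooth open sets $\Om_n\Subset\Om$. Choose uniformly bounded smooth $f_0^n>0$, equal to $f_\infty$ outside a compact subset of $\Om_n$, with $f_0^n\to f_0$ in $L^2$. Let $f^n$ be the classical solution in $\Om_n$ with boundary values $f_\infty$, extended by $f_\infty$. It is bounded by $\max(\sup f_0^n,\sup f_\infty)$. Lemma~\ref{lem:stab} gives the existence and uniqueness of $f$. Moreover $N(f_0^n)\to N(f_0)$, and $N(f_t)\le\liminf N(f^n_t)$ by convexity.

With Theorem~\ref{th:identity} this yields $N(f_t)\le N(f_0)$. By uniqueness $N(f_t)$ is nonincreasing, which settles the upper bound when $\lambda_1=0$. When $\lambda_1>0$, it suffices to prove the upper bound for classical solutions in a smooth set $\Om'\Subset\Om$, where $\lambda_1$ still refers to $\Om$.

\subsection{Normalization and entropy estimate}\label{sec:normal}

Set
\[
q=\frac f{f_\infty},\qquad\dd\mu=f_\infty^{m+1}\dd x,\qquad\cE(v)=\frac m{4\lambda_1}\int u_\infty^2|\nabla v|^2\dd x,
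\]
and \emph{take $4\lambda_1t/m$ as the new time variable}, still denoted by $t$. The equation becomes
\[
\partial_tq=\cA q^m,\qquad q_{|\partial\Om'}=1,\qquad\cA v:=\frac m{4\lambda_1}f_\infty^{-m-1}\dv(u_\infty^2\nabla v),
\]
and $\cE$ is the Dirichlet form of $\cA$ in $L^2(\mu)$. Since $u_\infty$ is harmonic, $\int u_\infty^2|\nabla v|^2=\int|\nabla(u_\infty v)|^2$ for $v\in H^1_0(\Om')$. Therefore
\begin{equation}\label{eq:poincare}
\int v^2\dd\mu\le4\,\cE(v),\qquad v\in H^1_0(\Om').
\end{equation}
Also $N=\int n(q)\dd\mu$ with $n(q)=\int_1^q(s^m-1)\dd s$. Our goal is now $N(t)\le Cr_m(mt/4)N(0)$. Until the end of Section~\ref{sec:close}, constants depend only on $m$.

Let $q^+$ and $q^-$ be the solutions starting from $\max(q_0,1)$ and $\min(q_0,1)$. By comparison $n(q)\le n(q^+)+n(q^-)$, with equality at $t=0$. We may thus assume that $q\ge1$ or that $q\le1$.

We apply Theorem~\ref{th:identity} with $\phi=\psi=u_\infty$. Then $F=\int n_\Psi(q)\dd\mu$, where $n_\Psi(q)=\int_1^q\Psi'(s^m-1)\dd s$. Writing $W(z)=\int_0^z\sqrt{\Psi''}$, we obtain from \eqref{eq:poincare}
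\[
F'=-\cE\big(W(q^m-1)\big)\le-\frac14\int W(q^m-1)^2\dd\mu .
\]
If $q\ge1$ or $m=1$, take $\Psi(z)=z^2/2$. Then $2m\,n(q)\le(q^m-1)^2$, so $N'\le-\frac m2N$ and we are done.

From now on $m>1$ and $0<q\le1$. Take $\Psi''(z)=1+4|z|$, so that $N\le F\le3N$. With $y=1-q^m$,
\[
W(-y)^2=y^2+2y^3+O(y^4),\qquad2m\,n_\Psi(q)=y^2+\Big(2-\frac2{3m}\Big)y^3+O(y^4).
\]
Hence there is $\delta=\delta(m)\in(0,1)$ such that $W(q^m-1)^2\ge2m\,n_\Psi(q)$ for $1-\delta\le q\le1$. Consequently
\begin{equation}\label{eq:forced}
F'\le-\frac m2F+C\mu(q_t<1-\delta).
\end{equation}
Put $Q=N(0)$, and note that $n(q)$ is comparable to $(1-q)^2$ on $[0,1]$.

\begin{proposition}\label{prop:vacuum}
For all $t\ge0$ we have $\mu(q_t<1-\delta)\le CQe^{-t}$.
\end{proposition}

Inserting this in \eqref{eq:forced} gives
\[
N(t)\le CQ\Big(e^{-mt/2}+\int_0^te^{-m(t-s)/2}e^{-s}\dd s\Big)\le CQ\,r_m(mt/4),
\]
which is the desired upper bound. The next three subsections prove the proposition.

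\subsection{The potential of the missing mass}

Let $U_t\in C^1(\overline{\Om'})$ solve $-\cA U_t=1-q_t$ with zero boundary values. Then
\begin{equation}\label{eq:U}
U_t\ge0,\qquad\partial_tU=-(1-q^m).
\end{equation}
For $a\ge1$, the function $a\,q_{a^{m-1}t}$ is a solution with larger initial and boundary data. So by comparison
\begin{equation}\label{eq:BC}
q_{t'}\ge(t/t')^{1/(m-1)}q_t\qquad\text{for }0<t\le t'.
\end{equation}
In particular $q_{t'}\ge\kappa q_t$ for $t\le t'\le2t$, where $\kappa=2^{-1/(m-1)}$.

Let now $W$ be any locally Lipschitz function with $W(0)=0$, and put $\chi(\ell)=\int_0^\ell W'^2$. Testing the equation for $U$ with $\chi(U)$ gives
\begin{equation}\label{eq:test}
\int\chi(U)(1-q)\dd\mu=\cE(W(U))\ge\frac14\int W(U)^2\dd\mu .
\end{equation}
For $p\ge2$ set $X_p(t)=\int U_t^p\dd\mu$. The choice $W(\ell)=\ell^{p/2}$, followed by H\"older's inequality, yields
\begin{equation}\label{eq:Xp}
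p\int U^{p-1}(1-q)\dd\mu=\frac{p-1}p\,4\cE(U^{p/2})\ge\frac{p-1}pX_p,\qquad X_p(0)\le C(m,p)\,Q .
\end{equation}

\begin{lemma}\label{lem:static}
Let $M_t(\ell)=\mu(U_t>\ell)$. For $0\le\ell_0\le\ell_1$, and for every Lipschitz function $a$ with compact support in $(0,\infty)$,
\begin{gather}
e^{\ell_1}M_t(\ell_1)\le Ce^{\ell_0}M_t(\ell_0),\label{eq:s1}\\
\int_{\{U_t>\ell_0\}}e^{U_t}q_t\dd\mu\le Ce^{\ell_0}M_t(\ell_0),\label{eq:s2}\\
-\int(a^2)'e^\ell M_t(\ell)\dd\ell\le4\int a'^2e^\ell M_t(\ell)\dd\ell .\label{eq:s3}
\end{gather}
\end{lemma}

\begin{proof}
We drop the index $t$ and put $B(\ell)=\int_{\{U>\ell\}}q\dd\mu$. By the layer cake formula, \eqref{eq:test} gives
\begin{equation}\label{eq:layer}
0\le2\int_0^\infty W'^2B\dd\ell\le\int_0^\infty W'(2W'-W)M\dd\ell .
\end{equation}
Taking $W=e^{\ell/2}a$ proves \eqref{eq:s3}.

For the other two bounds let $W=(\ell-\ell_0)_+$ on $[0,\ell_0+1]$. This interval contributes at most $2M(\ell_0)$ to the right side of \eqref{eq:layer}. Intervals where $W'=W/2$ or $W'=0$ contribute nothing.

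Continue $W$ by $W'=W/2$ on $[\ell_0+1,\infty)$. We get $\int(e^{U-\ell_0-1}-1)_+\,q\dd\mu\le4M(\ell_0)$, which implies \eqref{eq:s2}.

The bound \eqref{eq:s1} is trivial if $\ell_1\le\ell_0+2$. Otherwise continue $W$ by $W'=W/2$ up to $\ell_1-1$, by $W'=W/4$ up to $\ell_1$, and by a constant afterwards. Then
\[
e^{\ell_1-\ell_0-2}M(\ell_1)\le\int_{\ell_1-1}^{\ell_1}W^2M\dd\ell\le16M(\ell_0).\qedhere
\]
\end{proof}

\subsection{High level sets of the potential}

Fix $T_*<\infty$, and for $\ell\ge1$ define
\[
S(\ell)=\sup\big\{e^{t+\ell'}M_t(\ell'):\ 0\le t\le T_*,\ \ell'\ge\ell\big\}.
\]
This is finite because $U_t\le U_0$ is bounded. No constant below depends on $T_*$.

\begin{lemma}\label{lem:deep}
There is $\gamma_1=\gamma_1(m)>0$ such that $S(\ell)\le CQ+Ce^{-\gamma_1\ell}S(1)$ for all $\ell\ge1$.
\end{lemma}

\begin{proof}
Put $\gamma=(m-1)/(4m)$. We show that for all $\ell_0\ge1$ and $D\ge2$,
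\begin{equation}\label{eq:step}
S(\ell_0+D)\le CQ+CD^{-\gamma}S(\ell_0).
\end{equation}
The lemma follows by fixing $D$ with $CD^{-\gamma}\le1/2$ and iterating.

Let $V_t=U_t+t$, so that $\partial_tV=q^m$, and let $j(t,L)=e^L\mu(V_t>L)$. Writing $S=S(\ell_0)$, we have
\begin{equation}\label{eq:jS}
j(t,L)\le S\qquad\text{if }t\le T_*\text{ and }L\ge t+\ell_0 .
\end{equation}
Fix $T\le T_*$ and $L_*\ge T+\ell_0+D$. We must bound $j(T,L_*)$.

We average $j$ over a window that shrinks in time. For $0\le t\le T$ set
\[
r=\frac{D+T-t}2,\qquad y=\frac{L_*-L}r,\qquad k_t(L)=\frac{12}r\,y(1-y)^2\,\mathbf 1_{\{0\le y\le1\}},
\]
and $J(t)=\int k_t(L)j(t,L)\dd L$. The function $k_t$ is a probability density, and on its support
\begin{equation}\label{eq:support}
L\ge L_*-r\ge t+\ell_0+r .
\end{equation}
By \eqref{eq:s1} and \eqref{eq:Xp},
\begin{equation}\label{eq:ends}
j(T,L_*)\le CJ(T),\qquad J(0)\le CM_0(1)\le CX_2(0)\le CQ .
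\end{equation}
Since $J(t)=\int\big(\int_{-\infty}^{V_t}k_t(L)e^L\dd L\big)\dd\mu$, the function $J$ is Lipschitz and
\[
J'=\int(\partial_tk_t)\,j\dd L+\int k_t(V_t)e^{V_t}q_t^m\dd\mu=:I_1+I_2 .
\]

\emph{The term $I_1$.} We have $\partial_tk_t=-\frac1{2r}\partial_L(a^2)$ with $a=\sqrt{12}\,y(1-y)\mathbf 1_{\{0\le y\le1\}}$. So \eqref{eq:s3} and \eqref{eq:jS} give
\[
I_1\le\frac2r\int(\partial_La)^2j\dd L\le\frac{CS}{r^2}.
\]

\emph{The term $I_2$.} By \eqref{eq:s2}, \eqref{eq:jS} and \eqref{eq:support},
\begin{equation}\label{eq:holes}
\int_{\{V_t>L_*-r\}}e^{V_t}q_t\dd\mu\le Cj(t,L_*-r)\le CS .
\end{equation}
Hence $I_2\le CS/r$ at all times. This bound is not integrable for large $r$, and we improve it using $m>1$.

Let $s=\min(t,(T-t)/2)$ and $\eta\in(0,1]$. By \eqref{eq:holes}, the set $\{q_t\le\eta\}$ contributes at most $CS\eta^{m-1}/r$ to $I_2$. At a point where $q_t>\eta$, \eqref{eq:BC} gives $V_{t+s}\ge V_t+(\kappa\eta)^ms$. As $s\le r$ and $t+s\le T$, \eqref{eq:support} allows us to use \eqref{eq:jS} at time $t+s$. For $L\ge L_*-r$ we find
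\[
\mu(V_t>L,\ q_t>\eta)\le\mu\big(V_{t+s}>L+(\kappa\eta)^ms\big)\le Se^{-L}e^{-(\kappa\eta)^ms}.
\]
Cover $(L_*-r,L_*]$ by at most $2r$ unit intervals and use $k_t\le C/r$. This gives
\[
I_2\le CS\Big(\frac{\eta^{m-1}}r+e^{-(\kappa\eta)^ms}\Big).
\]
If $s\ge\sqrt r$, the choice $\eta=r^{-1/(4m)}$ yields $I_2\le CSr^{-1-\gamma}$. If $s<\sqrt r$, then $I_2\le CS/r\le CS\min(2/D,s^{-2})$. Altogether
\[
J(T)-J(0)\le CS\int_{D/2}^\infty\frac{\dd r}{r^{1+\gamma}}+CS\int_0^\infty\min\Big(\frac2D,\frac1{s^2}\Big)\dd s\le CSD^{-\gamma}.
\]
Together with \eqref{eq:ends}, this proves \eqref{eq:step}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:vacuum}}\label{sec:close}

\emph{Step 1: the near vacuum.} Let $\eps=\min(1/2,\gamma_1/4)$ and $\eta=\kappa\eps^{1/m}$. Let $s\ge2$ be a parameter; the constants $C$ do not depend on it until it is fixed.

If $t\ge2s$ and $q_t(x)<\eta$, then \eqref{eq:BC} gives $q(x)^m<\eps$ during $[t-s,t]$. Hence $U_{t-s}(x)>(1-\eps)s$ by \eqref{eq:U}. Thus $e^t\mu(q_t<\eta)\le e^{\eps s}S(s/2)$ for $2s\le t\le T_*$. For $t\le2s$ we use $\mu(q_t<\eta)\le CN(t)\le CQ$. By Lemma~\ref{lem:deep},
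\begin{equation}\label{eq:near}
\sup_{t\le T_*}e^t\mu(q_t<\eta)\le Ce^{2s}Q+Ce^{-\gamma_1s/4}S(1).
\end{equation}

\emph{Step 2: faster decay away from the vacuum.} Put $c_\eta=(1-\eta^m)/(1-\eta)>1$. By convexity, $1-q^m\ge c_\eta(1-q)-c_\eta\mathbf 1_{\{q<\eta\}}$. Fix $p=p(m)\ge2$ such that $c_\eta(p-1)/p=1+2\gamma_2$ with $\gamma_2>0$. By \eqref{eq:U}, \eqref{eq:Xp} and Young's inequality,
\begin{align*}
X_p'&\le-(1+2\gamma_2)X_p+pc_\eta\int_{\{q_t<\eta\}}U^{p-1}\dd\mu\\
&\le-(1+\gamma_2)X_p+C\mu(q_t<\eta).
\end{align*}
Let $X_*=\sup_{t\le T_*}e^tX_p(t)$. By \eqref{eq:s1} and $M_t(1)\le X_p(t)$, we have $S(1)\le CX_*$. Gronwall's lemma and \eqref{eq:near} therefore give
\[
X_*\le Ce^{2s}Q+Ce^{-\gamma_1s/4}X_* .
\]
Fix $s=s(m)$ so large that the last term can be absorbed. Since $T_*$ was arbitrary, $X_p(t)\le CQe^{-t}$ for all $t$.

\emph{Step 3: back to the density.} Fix $h\in(0,1)$ with $(1-h)^{-1/(m-1)}(1-\delta)\le1-\delta/2$. If $t\ge1$ and $q_t(x)<1-\delta$, then \eqref{eq:BC} gives $q(x)\le1-\delta/2$ during $[t-h,t]$, so $U_{t-h}(x)\ge h\delta/2$. Hence, for any $p\ge2$,
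\begin{equation}\label{eq:back}
\mu(q_t<1-\delta)\le\Big(\frac2{h\delta}\Big)^pX_p(t-h),\qquad t\ge1 .
\end{equation}
For $t\le1$ the left side is at most $CN(t)\le CQ$. The proposition follows. \qed

\subsection{The lower bound}

We return to the original time and put $w=f_\infty^{1-m}/m$. Let $\omega\Subset\Om$ be smooth. Let $\phi\ge0$ be a first Dirichlet eigenfunction of $-\Delta\phi=\lambda_\omega w\phi$ in $\omega$, extended by zero, and take $f_0=f_\infty+\eps w\phi$.

The classical solutions in $\Om_n\supset\overline\omega$ with this datum satisfy $f_\infty\le f\le(1+C\eps)f_\infty$, where $C$ now depends on $\phi$ and $f_\infty$. Since the outer normal derivative of $\phi$ on $\partial\omega$ is nonpositive, Green's formula gives
\[
\dt\int\phi(f-f_\infty)\ge-\lambda_\omega\int w\phi(f^m-f_\infty^m)\ge-\lambda_\omega(1+C\eps)\int\phi(f-f_\infty).
\]
The pointwise bounds and the integrated form of this inequality pass to the limit $n\to\infty$. Furthermore
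\[
2N(f_t)=(1+O(\eps))\int\frac{(f_t-f_\infty)^2}w,\qquad
\int\frac{(f_t-f_\infty)^2}w\ge\frac{\big(\int\phi(f_t-f_\infty)\big)^2}{\int w\phi^2},
\]
and the last inequality is an equality at $t=0$. Letting $\eps\to0$ gives $\Gamma(t)\ge e^{-2\lambda_\omega t}$. Finally $\lambda_\omega\to\lambda_1$ as $\omega$ exhausts $\Om$. This completes the proof of Theorem~\ref{th:main}. \qed

\section{Proof of Theorem~\ref{th:sharp}}\label{sec:sharp}

\subsection{A barrier}

Let $m\ge2$ and $k=(m-1)/m$. For $\tau,y\ge0$ define
\begin{gather*}
\delta(\tau)=\frac{e^{-k\tau/8}}{4m},\qquad\xi(\tau)=\frac2k\ln(4m)+\int_0^\tau(1+m\delta(s))\dd s,\\
Z=e^{k(y-\xi)/2},\qquad\Pi=1-Z^2+\delta Z,\qquad\bar q=\min(1,\Pi_+)^{1/(m-1)} .
\end{gather*}
Then $1\le\xi'\le5/4$ and $\xi\le\tau+C_m$. We have $\bar q=1$ exactly where $Z\le\delta$, and this includes $y=0$. We claim that, in the sense of distributions,
\begin{equation}\label{eq:super}
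\partial_\tau\bar q\ge0,\qquad\partial_\tau\bar q\ge(\partial_y^2-\partial_y)\bar q^m .
\end{equation}
Where $0<\Pi<1$, the second inequality is equivalent to $\Pi_\tau\ge m\Pi(\Pi_{yy}-\Pi_y)+\Pi_y^2/k$. Direct computation gives
\begin{align*}
\Pi_\tau&=k\Big[\xi'Z^2-\Big(\frac{\xi'}2+\frac18\Big)\delta Z\Big]\ge k\Big[(1+m\delta)Z^2-\frac34\delta Z\Big],\\
m\Pi(\Pi_{yy}-\Pi_y)+\frac{\Pi_y^2}k&=k\Big[\Big(1+\frac{\delta^2}4\Big)Z^2-\frac{m+1}4\delta Z\,\Pi\Big].
\end{align*}
In this region $Z>\delta$, so $\Pi_\tau>0$. Also $\Pi\ge1-Z$, $\frac{m+1}4\ge\frac34$ and $\frac{\delta^2}4+\frac{m+1}4\delta\le m\delta$, so the first line dominates the second. Across $\Pi=0$ the function $\bar q^m$ is $C^1$, and at $\Pi=1$ it has a concave corner. This proves \eqref{eq:super}. Note that $\partial_\tau\bar q$ is locally integrable.

Since $\bar q=0$ where $Z\ge2$, we have $\int_0^\infty n(\bar q)e^{-y}\dd y\ge c_me^{-\tau}$. If $m=2$, then $(1-\bar q)^2\ge Z^4/4=e^{y-\xi}/4$ on the interval $\{2\delta\le Z\le1\}$, whose length is at least $c(1+\tau)$. In all cases
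\begin{equation}\label{eq:barN}
\int_0^\infty n(\bar q(\tau,y))e^{-y}\dd y\ge c_m\,r_m(m\tau/4).
\end{equation}

\subsection{Two scale invariant problems}

Put $\alpha=2m/(m-1)$ and $b=2\alpha+d-2$. We consider two choices of a set $\cO$, a potential $P$ and a function $u_\infty=f_\infty^m$:
\begin{enumerate}
\item[(a)] $\cO$ is the unit ball $B_1\subset\R^d$, $P=\alpha(\alpha+d-2)|x|^{-2}$ and $u_\infty=|x|^\alpha$;
\item[(b)] $d=2$, $\cO=\{0<|x|<1,\ 0<\vartheta<\pi/\alpha\}$ in polar coordinates, $P=0$ and $u_\infty=|x|^\alpha\sin\alpha\vartheta$.
\end{enumerate}
In both cases $(\Delta-P)u_\infty=0$ and $f_\infty^{m-1}\le|x|^2$. Let $\cG=(-\Delta+P)^{-1}$, defined by the form on $H^1_0(\cO)\cap L^2(P\dd x)$.

\begin{lemma}\label{lem:model}
In both cases, the solution of \eqref{eq:dual} with $f_0=0$ satisfies $N(f_t)\ge c_m\,r_m(mb^2t/4)\,N(f_0)$.
\end{lemma}

\begin{proof}
Let $\bar f=f_\infty\bar q(\tau,y)$ with $\tau=b^2t$ and $y=-b\ln|x|$. By \eqref{eq:super},
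\[
(\Delta-P)\bar f^m=\frac{b^2u_\infty}{|x|^2}(\partial_y^2-\partial_y)\bar q^m\le b^2f_\infty\,\partial_\tau\bar q=\partial_t\bar f .
\]
We check that $f\le\bar f$. Exhaust $\cO\setminus\{0\}$ by smooth sets $\cO_j$. Let $f^j$ be classical solutions of $\partial_tf=(\Delta-P)f^m$ in $\cO_j$, with boundary values $f_\infty$ and with data $0<f^j_0\le f_\infty$ tending to $0$ in $L^2$. We extend them by $f_\infty$. Since $C_c^\infty(\cO\setminus\{0\})$ is a form core, Lemma~\ref{lem:stab} applies and $f^j_t\rightharpoonup f_t$.

Kato's inequality gives $\partial_t(f^j-\bar f)_+\le\Delta v_j$ in $\cO_j$, where $v_j=((f^j)^m-\bar f^m)_+$. The continuous function $u_\infty-\bar f^m$ vanishes on $\partial\cO\cup\{0\}$, so $v_j\le\eps_j\to0$ on $[0,t]\times\partial\cO_j$. Test with the solution of $-\Delta\zeta_j=1$ in $H^1_0(\cO_j)$. This gives
\[
\int\zeta_j(f^j_t-\bar f_t)_+\le\int\zeta_jf^j_0+\eps_j|\cO|\,t\longrightarrow0 .
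\]
As the $\zeta_j$ are positive and increase with $j$, we conclude that $f_t\le\bar f_t$.

The image of $f_\infty^{m+1}\dd x$ under $x\mapsto y$ is a multiple of $e^{-y}\dd y$, and $n$ decreases on $[0,1]$. The lemma thus follows from \eqref{eq:barN}.
\end{proof}

\subsection{Proof of (ii)}

Case (b) is a configuration. For $g\in H^1_0(0,\pi)$,
\[
\int_0^\pi g'^2\dd s\ge\int_0^\pi\frac{2g^2}{s(\pi-s)}\dd s\ge\frac2\pi\int_0^\pi\frac{g^2}{\sin s}\dd s .
\]
The first inequality holds because $v=s(\pi-s)$ is positive with $-v''=2$, and the second because $v\le\pi\sin s$. We apply this in the variable $s=\alpha\vartheta$ and use $f_\infty^{1-m}\le|x|^{-2}/\sin\alpha\vartheta$. We obtain $\lambda_1\ge2m\alpha^2/\pi=mb^2/(2\pi)$. By Lemma~\ref{lem:model}, $\Gamma(t)\ge c_me^{-b^2t}\ge c_me^{-2\pi\lambda_1t/m}$.

\subsection{Proof of (i)}

We approximate case (a) by configurations, using the density theorem of Dal Maso and Mosco \cite[Section 4]{DM}:

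\smallskip
\emph{Let $d\ge2$ and let $P\ge0$ be a Borel function on $\R^d$. There are closed sets $K_n$ such that, for every bounded open $\cO$, the Dirichlet Green operators of $\cO\setminus K_n$, extended by zero, converge strongly in $L^2(\cO)$ to $(-\Delta+P)^{-1}$, defined by the form on $H^1_0(\cO)\cap L^2(P\dd x)$.}

\smallskip
Take $P$ as in (a), and let $\Om_n=B_1\setminus K_n$. The Green operators $\cG_n$ of $\Om_n$ converge to $\cG$ in norm. Let $\zeta\ge0$ be a nonzero smooth radial function supported in $B_2\setminus\overline{B_1}$, and let $u_n$ be its Green potential in $B_2\setminus K_n$. The functions $u_n\ge0$ are uniformly bounded, harmonic in $\Om_n$ and zero on $K_n$. Their $L^2$ limit $u$ is radial, bounded, and positive in $B_2\setminus\{0\}$. It solves $\Delta u=Pu$ in $B_1\setminus\{0\}$. After multiplying $\zeta$ by a constant, we thus have $u=|x|^\alpha$ in $B_1$.

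For $\eps>0$ consider the configuration on $\Om_n$ with stationary state $(u_n+\eps)^{1/m}$. It satisfies $m/\lambda_1=\|\rho_n\cG_n\rho_n\|$, where $\rho_n=(u_n+\eps)^{(1-m)/(2m)}$. For fixed $\eps$, the $\rho_n$ converge boundedly in measure. As $\cG$ is compact, these norms converge to
\[
\sup_g\frac{\int(|x|^\alpha+\eps)^{(1-m)/m}g^2}{\int(|\nabla g|^2+Pg^2)}\le\sup_g\frac{\int|x|^{-2}g^2}{\int(|\nabla g|^2+Pg^2)}\le\frac4{b^2}.
\]
Here we used Hardy's inequality and $(d-2)^2/4+\alpha(\alpha+d-2)=b^2/4$. We can therefore choose $\eps_n\to0$ so slowly that the configurations with $f^n_\infty=(u_n+\eps_n)^{1/m}$ satisfy $\liminf\lambda_1^{(n)}\ge mb^2/4$.

Let $f^n$ be the solution in $\Om_n$ starting from $0$, extended by $f_\infty^n=\eps_n^{1/m}$ on $B_1\cap K_n$, and let $N_n$ be the corresponding entrophy. By Lemma~\ref{lem:stab}, $f^n_t$ converges weakly to the solution $f_t$ of Lemma~\ref{lem:model}. Let $t>4\theta/(mb^2)$. Then $\theta/\lambda_1^{(n)}\le t$ for large $n$. Since the entrophy is nonincreasing in time,
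\[
\liminf_n\Gamma_n\big(\theta/\lambda_1^{(n)}\big)\ge\liminf_n\frac{N_n(f^n_t)}{N_n(f^n_0)}\ge\frac{N(f_t)}{N(f_0)}\ge c_m\,r_m(mb^2t/4).
\]
Letting $t\downarrow4\theta/(mb^2)$ and taking $n$ large proves (i), with $c_m/2$ in place of $c_m$. \qed

\section{Proof of Theorem~\ref{th:ess}}\label{sec:ess}

By Theorem~\ref{th:main} we may assume $m\ge2$ and $\lambda_1>0$. We use the reductions, the notation and the time variable of Section~\ref{sec:normal}, so only the case $q\le1$ remains. Constants may now depend on the configuration, but not on $\Om'$ or $q_0$.

Choose $\Lambda$ with $m/2<\Lambda<\less/\lambda_1$, and then $p>2m$ with $\Lambda(p-1)/p>m/2$. There is $C$ such that
\begin{equation}\label{eq:weakP}
4\cE(v)\ge\Lambda\int v^2\dd\mu-C\Big(\int|v|^{4/p}\dd\mu\Big)^{p/2},\qquad v\in C_c^\infty(\Om).
\end{equation}
Otherwise we find $v_n$ with $\int v_n^2\dd\mu=1$, $4\cE(v_n)\le\Lambda$ and $v_n\to0$ in measure, hence weakly in $L^2(\mu)$. The sequence $u_\infty v_n$ would then give $\less\le\Lambda\lambda_1$.

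Since $1-q^m\ge1-q$, we deduce from \eqref{eq:U}, \eqref{eq:Xp} and \eqref{eq:weakP} that
\[
X_2'\le-\frac12X_2,\qquad X_p'\le-\frac{p-1}p\Lambda X_p+CX_2^{p/2}.
\]
As $Q\le\mu(\Om)$, the first inequality gives $X_2^{p/2}\le CQe^{-pt/4}$. The second then gives $X_p\le CQe^{-\Lambda't}$ for some $\Lambda'>m/2$. By \eqref{eq:back} and \eqref{eq:forced}, $N(t)\le CQe^{-mt/2}$. In the original time this is the claimed bound.

Finally, $\less=\infty$ whenever $H^1_0(\Om)$ embeds compactly in $L^2(f_\infty^{1-m}\dd x)$. If $\inf f_\infty>0$, this is Rellich's theorem. If $\Om$ is $C^2$, the interior ball barrier gives $u_\infty\ge c\dist(\cdot,\partial\Om)$, so $f_\infty^{1-m}\le C/\dist(\cdot,\partial\Om)$. Compactness then follows from Hardy's inequality and Rellich's theorem. \qed

\section{Proof of Theorem~\ref{th:drift}}\label{sec:drift}

By Hopf's lemma, $\phi$ and $\psi$ have nonzero normal derivatives and are comparable to $\varrho=\dist(\cdot,\partial\Om)$. For parameters $K,R\ge1$ we take
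\[
\Psi'(z)=z\,\omega(|z|),\qquad\omega(y)=(1+\min(y,R))^K .
\]
Since $\omega$ and $\psi/\phi$ are bounded above and below, $F$ is comparable to $N$.

Write $\beta=\sigma^{-1}$ and $g=\sigma(f)-u_\infty=\phi z$. By comparison with the stationary solution $\beta(\bar Mu_\infty)$, we have $-u_\infty<g\le(\bar M-1)u_\infty$. Substitute $\sigma(s)=u_\infty+\theta g$ in \eqref{eq:F} and use Theorem~\ref{th:identity}. This gives
\begin{multline}\label{eq:deficit}
F'+2\lambda_1F=-\int\phi\psi\,\Psi''(z)\langle A\nabla z,\nabla z\rangle\dd\nu\\
+\lambda_1\int\phi\psi\,w\,z^2\omega(|z|)\,(\Xi-1)\dd\nu,
\end{multline}
where
\[
\Xi=\int_0^12\theta\,\frac{\omega(\theta|z|)}{\omega(|z|)}\,h(\theta)\dd\theta,\qquad h(\theta)=\frac{\beta'(u_\infty+\theta g)}{\beta'(u_\infty)} .
\]
As $x$ and $g$ vary, the functions $h$ are uniformly integrable on $(0,1)$. Indeed they are bounded when $|g|\le u_\infty/2$, and otherwise we use $\beta'\in L^1_{\rm loc}([0,\infty))$. In particular $\Xi\le C$, independently of $K$ and $R$.

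\emph{Choice of $K$.} For $y=|z|\le R$, Bernoulli's inequality gives
\begin{equation}\label{eq:omega}
\frac{\omega(\theta y)}{\omega(y)}\le\Big(1+\frac K2(1-\theta)\min(y,1)\Big)^{-1}.
\end{equation}
There are $C_0$ and $y_0\in(0,1]$, with $C_0y_0\le1/8$, such that $h\le1+C_0y$ when $y\le y_0$. For such $y$ and for $K\ge32C_0$, splitting the integral at $\theta=1/2$ yields
\[
\Xi\le(1+C_0y)\Big(1-\frac18\min\Big(\frac{Ky}4,1\Big)\Big)\le(1+C_0y)(1-C_0y)\le1 .
\]
For $y_0\le y\le R$, \eqref{eq:omega} and uniform integrability show that $\Xi\to0$ as $K\to\infty$, uniformly in $x$, $y$ and $R$. So we can fix $K$, independent of $R$, such that $\Xi\le1$ wherever $|z|\le R$.

\emph{Choice of $R$.} Let $v=(|z|-R/2)_+$. The last term of \eqref{eq:deficit} is now at most $C(1+R)^K\int\varrho^2v^2$. Since $g$ is bounded, $v$ vanishes outside the collar $\{\varrho\le C/R\}$. We use along the normals the Hardy inequality $\int_0^\eps v^2\dd s\le4\int_0^\eps s^2v'^2\dd s$, valid when $v(\eps)=0$. For large $R$ it gives
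\[
\int\varrho^2v^2\le\frac C{R^2}\int\varrho^2|\nabla v|^2 .
\]
On the other hand $\Psi''(z)\ge2^{-K}(1+R)^K$ for $|z|\ge R/2$. So the first term on the right of \eqref{eq:deficit} is at most $-c\,2^{-K}(1+R)^K\int\varrho^2|\nabla v|^2$. For $R$ large enough, $F'+2\lambda_1F\le0$.

If $\sigma$ is convex, then $h\le1$ and $\Xi\le1$ wherever $g\ge0$. The argument is then needed only for $-u_\infty<g<0$, with $v=(-z-R/2)_+$, and $\bar M$ plays no role.

\emph{Optimality.} Take $\sigma(f_0)=u_\infty+\eps\phi$ with $\eps$ small. By comparison $0\le g\le C\eps$ at all times, and so
\[
\dt\int\psi(f-f_\infty)\dd\nu=-\lambda_1\int\psi wg\dd\nu\ge-\lambda_1(1+C\eps)\int\psi(f-f_\infty)\dd\nu .
\]
By the Cauchy--Schwarz inequality, $N(f_t)\ge c_\eps e^{-2\lambda_1(1+C\eps)t}$. Since $\eps$ is arbitrarily small, the constant $2\lambda_1$ cannot be increased. \qed

\end{document}
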